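\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\bD}{\partial\Delta}
\newcommand{\bO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Parameter dependence of complex geodesics]
{Complex geodesics with prescribed boundary data:\\ a short proof of parameter dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strongly linearly convex domains, complex geodesics, Toeplitz operators, pluricomplex Poisson kernel}

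\begin{abstract}
We give a short proof, with the same H\"older exponents, of X.~Wang's theorem on the dependence of complex geodesics of a bounded strongly linearly convex domain on their boundary value and direction. The geodesics are described by one vector equation, whose linearization has the same index as for the ball and whose kernel is controlled by the mean value property. The regularity of the boundary spherical representation and of the pluricomplex Poisson kernel follows from the same computation.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper revisits the work of Wang \cite{W} on the complex geodesics issuing from a boundary point of a strongly linearly convex domain. These discs foliate the domain and produce a solution of a homogeneous complex Monge--Amp\`ere equation with boundary singularity. Their dependence on parameters governs the regularity of that solution; see \cite{W26} for a recent application. Our aim is to obtain all four main results of \cite{W} by a simpler argument.

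We first fix the notation. Throughout, $\Delta$ is the unit disc and $\Omega\subset\CC^n$, $n>1$, is a bounded strongly linearly convex domain whose boundary is of class $C^{m,\alpha}$, with $m\ge4$ and $0<\alpha<1$. We write $x\cdot y=\sum x_jy_j$ and $\langle x,y\rangle=x\cdot\bar y$. With $\nu_p$ the unit outward normal at $p\in\bO$, put
\[
 L_p=\{v\in\CC^n: |v|=1,\ \langle v,\nu_p\rangle>0\},\qquad
 S_{\bO}=\{(p,v):p\in\bO,\ v\in L_p\}.
\]
The set $S_{\bO}$ is a $C^{m-1,\alpha}$ manifold of dimension $4n-3$. By Huang \cite{H} and Huang--Wang \cite[Theorem 1.1]{HW}, each $(p,v)\in S_{\bO}$ determines exactly one complex geodesic $\varphi=\varphi_{p,v}$ with
\begin{equation}\label{preferred}
 \varphi(1)=p,\qquad \varphi'(1)=\langle v,\nu_p\rangle v,\qquad
 \frac{d}{d\theta}\Big|_{\theta=0}|\varphi^*(e^{i\theta})|=0,
\end{equation}
where $\varphi^*$ is the dual mapping (see Subsection \ref{sub:geo}). It is called the \emph{preferred} complex geodesic. The main theorem is the following.

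\begin{thmx}[Wang]\label{A}
Let $2\le k\le m-2$ be an integer and let $0<\eps<\alpha$. Then
\[
 \Phi\colon S_{\bO}\to\cO(\Delta,\CC^n)\cap C^{k,\eps}(\cD,\CC^n),\qquad \Phi(p,v)=\varphi_{p,v},
\]
is locally of class $C^{m-k-1,\alpha-\eps}$.
\end{thmx}

Joint regularity in the parameters and the disc variable is a formal consequence.

\begin{thmx}[Wang]\label{B}
For $0<\eps<\alpha$, the mapping $\widetilde\Phi(p,v,\zeta)=\varphi_{p,v}(\zeta)$ is locally of class $C^{m-3,\alpha-\eps}$ on $S_{\bO}\times\cD$.
\end{thmx}

For fixed $p$, the mapping $(v,\zeta)\mapsto\varphi_{p,v}(\zeta)$ is a bijection from $L_p\times(\cD\setminus\{1\})$ onto $\overline\Omega\setminus\{p\}$; see \cite[Section 3]{HW}. The preferred geodesics of the unit ball $\mathbb B^n$ are $\zeta\mapsto q+(\zeta-1)\langle v,q\rangle v$. The \emph{boundary spherical representation} of \cite{HW} is the bijection $\Psi_p=\Psi(\,\cdot\,,p)\colon\overline\Omega\to\overline{\mathbb B}{}^n$ that matches the two families:
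\begin{equation}\label{BSR}
 \Psi_p(\varphi_{p,v}(\zeta))=\nu_p+(\zeta-1)\langle v,\nu_p\rangle v.
\end{equation}

\begin{thmx}[Wang]\label{C}
Let $0<\eps<\alpha$. Each $\Psi_p$ is a diffeomorphism of $\overline\Omega\setminus\{p\}$ onto $\overline{\mathbb B}{}^n\setminus\{\nu_p\}$ which, together with its inverse, is of class $C^{m-3,\alpha-\eps}$ on compact subsets. Moreover, for every $\delta>0$ the mapping $\Psi$ is of class $C^{m-3,\alpha-\eps}$ on
\[
 X_\delta=\{(z,p)\in\overline\Omega\times\bO:|z-p|\ge\delta\}.
\]
\end{thmx}

The solution of the Monge--Amp\`ere equation mentioned above is the pluricomplex Poisson kernel \cite{BP,HW},
\[
 P_\Omega(z,p)=-\frac{1-|\Psi_p(z)|^2}{|1-\langle\Psi_p(z),\nu_p\rangle|^2}.
\]
The denominator vanishes only for $z=p$, so Theorem \ref{C} gives at once

\begin{thmx}[Wang]\label{D}
For $\delta>0$ and $0<\eps<\alpha$, the kernel $P_\Omega$ belongs to $C^{m-3,\alpha-\eps}(X_\delta)$.
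\end{thmx}

The first results of this kind are due to Chang--Hu--Lee \cite{CHL} and Bracci--Patrizio \cite{BP}, for boundaries of class $C^{14}$ or better. For smooth strongly convex domains, Bracci--Patrizio--Trapani \cite[Section 2]{BPT} describe the manifold of all geodesics by means of Lempert's coordinates and Birkhoff partial indices. Wang's proof of Theorem \ref{A} follows Lempert \cite{L86} and solves the linearized problem for arbitrary data. It builds a holomorphic frame along the geodesic by a corona argument, treats one component explicitly, and handles the others by a Riemann--Hilbert theorem with prescribed $1$-jet. That theorem rests on Lempert's solvability lemma \cite[Lemma 4.2]{L86} and his matrix factorization theorem \cite[Th\'eor\`eme B]{L81}. Wang's proof of Theorem \ref{C} needs, in addition, a two-point Riemann--Hilbert theorem and canonical coordinates along the geodesic.

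We use none of these tools. Let $\rho$ be a defining function, $\varphi$ a geodesic and $K$ a large constant. A nearby disc $\psi$ with $\psi(1)\in\bO$ is a geodesic as soon as the single mapping
\[
 e^{K\rho(\psi)}\,\frac{\rho_z(\psi)}{\rho_z(\psi)\cdot\varphi'}\colon\ \bD\to\CC^n
\]
extends holomorphically. No separate equation is needed to attach $\psi$ to $\bO$: the product of this mapping with $\varphi'$ is real, hence constant. We thus have a square system in the original coordinates. The principal coefficient of its linearization has positive real part, so the index is found by a straight-line homotopy. Only a uniqueness statement remains to be proved, and the same statement yields Theorem \ref{C}.

This reformulation is what we believe to be new; the other ideas are borrowed. The use of the implicit function theorem, and the removal of the unknown multiplier by division, come from Lempert \cite{L81,L86}, and our denominator is the one used in \cite{W}. The weighted integral in Lemma \ref{jacobi} adapts an argument of Tumanov \cite{T} and Scalari--Tumanov \cite{ST}, versions of which also appear in \cite[Section 2]{HW} and \cite[Section 2]{W}. A related harmonicity property of the Hessian along Jacobi fields is used by Patrizio; see \cite{P} and the references there. Lemma \ref{comp} is standard (cf.\ \cite{LO}), and Lemma \ref{index} is the classical argument for Toeplitz operators (cf.\ \cite{Do}); we prove both. From the theory of geodesics we take only Theorem \ref{Lempert} and the facts quoted above in order to define $\Phi$ and $\Psi$.

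Section \ref{sec:pre} contains the background and the two standard lemmas. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} contain the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.

\section{Preliminaries}\label{sec:pre}

\subsection{Complex geodesics}\label{sub:geo}
Fix any $C^{m,\alpha}$ defining function $\rho\colon\CC^n\to\mathbb R$ of $\Omega$. Let $\rho_z$ be the vector $(\partial\rho/\partial z_j)$, and let $\rho_{zz}$, $\rho_{z\bar z}$ be the matrices $(\partial^2\rho/\partial z_j\partial z_l)$, $(\partial^2\rho/\partial z_j\partial\bar z_l)$. Then $\bar\nu=\rho_z/|\rho_z|$, and strong linear convexity means that on $\bO$
\begin{equation}\label{slc}
 x\cdot\rho_{z\bar z}\bar x>|x\cdot\rho_{zz}x|\qquad\text{whenever }\ \rho_z\cdot x=0,\ x\ne0.
\end{equation}
A \emph{complex geodesic} is a holomorphic mapping $\Delta\to\Omega$ that is isometric for the Kobayashi distances. We use Lempert's description of these mappings \cite{L81,L84}; see also \cite{KW}.

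\begin{theorem}[Lempert]\label{Lempert}
A holomorphic mapping $\varphi\colon\Delta\to\Omega$ is a complex geodesic if and only if
\begin{enumerate}
\item[(i)] $\varphi\in C^{1/2}(\cD)$ and $\varphi(\bD)\subset\bO$;
\item[(ii)] there are a holomorphic $\varphi^*\in C^{1/2}(\cD,\CC^n)$ and a function $\mu>0$ on $\bD$ with
\[
 \varphi^*=\zeta\mu\,\rho_z(\varphi)\ \text{ on }\bD,\qquad \varphi^*\cdot\varphi'=1\ \text{ on }\Delta;
\]
\item[(iii)] for some $z_0\in\Omega$, the function $\rho_z(\varphi)\cdot(z_0-\varphi)$ has no zeros on $\bD$ and has winding number zero.
\end{enumerate}
In that case $\varphi$ and its dual mapping $\varphi^*$ belong to $C^{m-1,\alpha}(\cD)$.
\end{theorem}

In particular,
\begin{equation}\label{dual}
 \frac1\mu=\zeta\rho_z(\varphi)\cdot\varphi',\qquad
 \varphi^*=\frac{\rho_z(\varphi)}{\rho_z(\varphi)\cdot\varphi'}\qquad\text{on }\bD.
\end{equation}

\subsection{Operators on H\"older spaces}
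Fix $k\ge2$ and $0<\eps<\alpha$, and put $\mathcal C=C^{k,\eps}(\bD,\CC^n)$. By Privalov's theorem, the projection
\[
 \Pi\Big(\sum_{j\in\mathbb Z}u_j\zeta^j\Big)=\sum_{j<0}u_j\zeta^j
\]
is bounded on $\mathcal C$. Let $\cN$ be its range and $\cO$ its kernel. As usual, holomorphic extension identifies $\cO$ with $\cO(\Delta,\CC^n)\cap C^{k,\eps}(\cD,\CC^n)$, with equivalent norms. Derivatives of operators, dimensions and indices are taken over $\mathbb R$.

\begin{lemma}\label{comp}
Let $r\ge0$ be an integer and $F\in C^{k+r,\alpha}_{\rm loc}(\CC^n)$. Then $\psi\mapsto F(\psi)$ is locally of class $C^{r,\alpha-\eps}$ from $\mathcal C$ to $C^{k,\eps}(\bD)$.
\end{lemma}

\begin{proof}
Let $g\in C^{0,\alpha}_{\rm loc}(\CC^n)$, let $\psi_1,\psi_2$ lie in a bounded subset of $\mathcal C$, and put $s=\|\psi_1-\psi_2\|$. The function $h=g(\psi_1)-g(\psi_2)$ satisfies $|h|\le Cs^\alpha$ and
\[
 |h(\zeta)-h(\xi)|\le C\min\{s,|\zeta-\xi|\}^\alpha\le Cs^{\alpha-\eps}|\zeta-\xi|^\eps.
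\]
So $\psi\mapsto g(\psi)$ is locally $C^{0,\alpha-\eps}$ with values in the Banach algebra $C^{0,\eps}(\bD)$. Each derivative of $F(\psi)$ of order at most $k$ is a polynomial in such functions $g(\psi)$ and in derivatives of $\psi,\bar\psi$ of order at most $k$. This settles the case $r=0$. For $r\ge1$, that case applied to $dF$ shows that
\[
 F(\psi+u)-F(\psi)-dF(\psi)u=\int_0^1\big(dF(\psi+tu)-dF(\psi)\big)u\,dt
\]
has norm $O(\|u\|^{1+\alpha-\eps})$. Hence the derivative of our operator is multiplication by $dF(\psi)$, and induction on $r$ finishes the proof.
\end{proof}

\begin{lemma}\label{index}
Let $A,B\in C^{k,\alpha}(\bD,\CC^{n\times n})$, and suppose that $\re(x\cdot B\bar x)>0$ on $\bD$ for all $x\ne0$. Then $u\mapsto\Pi(Au+\zeta B\bar u)$ is a Fredholm operator $\cO\to\cN$ of index $4n$.
\end{lemma}

\begin{proof}
For every matrix function $M$ of class $C^{k,\alpha}$, the commutator $\Pi M-M\Pi$ is compact on $\mathcal C$. Indeed, it has finite rank when $M$ is a trigonometric polynomial, and the Fej\'er means of $M$ converge to $M$ in $C^{k,\eps}$ because $\eps<\alpha$. Modulo compact operators, the operator in the lemma therefore equals $T_BJ$, where
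\[
 J\colon\cO\to\cN,\quad Ju=\Pi(\zeta\bar u),\qquad T_M\colon\cN\to\cN,\quad T_Mw=\Pi(Mw).
\]
The operator $J$ is onto and its kernel consists of the mappings $u_0+u_1\zeta$, so it has index $4n$. The matrices $B_t=(1-t)B+tI$, $0\le t\le1$, are invertible, since $\re(x\cdot B_t\bar x)>0$. By compactness of the commutators, $T_{B_t^{-1}}$ inverts $T_{B_t}$ modulo compact operators. Thus $T_{B_t}$ is a path of Fredholm operators from $T_B$ to the identity, and $T_B$ has index zero.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Let $k,\eps$ be as in the theorem. Fix $(p_0,v_0)\in S_{\bO}$, put $\varphi=\varphi_{p_0,v_0}$, and let $\varphi^*,\mu$ be as in Theorem \ref{Lempert}. For $\psi\in\mathcal C$ near $\varphi$ and a constant $K>0$, define
\[
 G(\psi)=e^{K\rho(\psi)}\,\frac{\rho_z(\psi)}{\rho_z(\psi)\cdot\varphi'}\in\mathcal C.
\]
Then $G(\varphi)=\varphi^*$. Since $\rho_z\in C^{m-1,\alpha}$ and $\varphi'\in C^{m-2,\alpha}\subset C^{k,\alpha}$, Lemma \ref{comp} shows that $G$ is of class $C^{m-k-1,\alpha-\eps}$ near $\varphi$. Its derivative at $\varphi$ is
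\begin{equation}\label{Du}
 Du=2K\re(\rho_z\cdot u)\,\varphi^*+\zeta\mu\big(Qu-(\varphi'\cdot Qu)\,\varphi^*\big),
 \qquad Qu=\rho_{zz}u+\rho_{z\bar z}\bar u.
\end{equation}
Here and below, derivatives of $\rho$ written without an argument are evaluated along $\varphi$. Thus $Du=Au+\zeta B\bar u$ with $A,B$ of class $C^{k,\alpha}$, and
\[
 \mu^{-1}\,x\cdot B\bar x=K|\rho_z\cdot x|^2+\big(x-(\varphi^*\cdot x)\varphi'\big)\cdot\rho_{z\bar z}\bar x.
\]
On the compact set $\{|\zeta|=|x|=1\}$, the last term is positive wherever $\rho_z\cdot x=0$, by \eqref{slc}. We may therefore fix $K$ so large that $\re(x\cdot B\bar x)>0$ on the whole set. By Lemma \ref{index},
\begin{equation}\label{ind}
 \Pi D\colon\cO\to\cN\ \text{ is a Fredholm operator of index }4n.
\end{equation}

We call the elements of its kernel \emph{Jacobi fields}; they are the $u\in\cO$ with $Du\in\cO$. The next lemma contains all that we need to know about them.

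\begin{lemma}\label{jacobi}
Let $u$ be a Jacobi field with $u(1)=0$, and put $a=\varphi^*\cdot u$.
\begin{enumerate}
\item[(i)] We have $\re(\bar\zeta a)=0$ on $\bD$, and $a=b(\zeta^2-1)+ic(\zeta-1)^2$ with $b,c\in\mathbb R$.
\item[(ii)] Suppose that $a=0$, and that either $u'(1)=0$ or $u(\xi)=0$ for some $\xi\in\cD\setminus\{1\}$. Then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The holomorphic function $\varphi'\cdot Du$ has the real boundary values $2K\re(\rho_z\cdot u)$, and it vanishes at $1$. So it is zero, which means that $\re(\bar\zeta a)=0$. For the Taylor coefficients of $a$ this says that $a_2=-\bar a_0$, $\re a_1=0$ and $a_j=0$ for $j\ge3$. Together with $a(1)=0$, this gives the stated form.

(ii) Put $w=Du\in\cO$, and in the case $u'(1)=0$ put $\xi=1$. Consider
\[
 f=\frac{\zeta\,(u\cdot w)}{q_1\,q_\xi},\qquad\text{where }\ q_\eta(\zeta)=(\zeta-\eta)(1-\bar\eta\zeta).
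\]
On $\bD$ we have $|w|\le C|u|$. Hence $w$ vanishes at every boundary zero of $u$, and $w'(1)=0$ if $u'(1)=0$. Since $u,w\in C^2(\cD)$, it follows that $f$ is bounded near the boundary zeros of $q_1q_\xi$. If $\xi\in\Delta$, the simple zero of $q_\xi$ at $\xi$ is cancelled by $u(\xi)=0$. So $(u\cdot w)/(q_1q_\xi)$ is a bounded holomorphic function, and $f(0)=0$.

On $\bD$ we have $q_\eta=\zeta|\zeta-\eta|^2$. Also $u\cdot w=\zeta\mu\,u\cdot Qu$ there, by \eqref{Du} and $a=0$. The mean value property gives
\[
 0=\re f(0)=\frac1{2\pi}\int_{\bD}
 \frac{\mu\,\big(u\cdot\rho_{z\bar z}\bar u+\re(u\cdot\rho_{zz}u)\big)}{|\zeta-1|^2\,|\zeta-\xi|^2}\,|d\zeta|.
\]
As $\rho_z\cdot u=0$, the integrand is positive wherever $u\ne0$, by \eqref{slc}. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\psi\in\cO$ near $\varphi$, define the real number
\begin{equation}\label{ell}
\begin{split}
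 \ell(\psi)&=\frac{d}{d\theta}\Big|_{\theta=0}\log\frac{|\rho_z(\psi)|}{|\rho_z(\psi)\cdot\psi'|}(e^{i\theta})\\
 &=\ell_0\big(\psi(1),\psi'(1)\big)+\im\frac{\rho_z(\psi(1))\cdot\psi''(1)}{\rho_z(\psi(1))\cdot\psi'(1)}.
\end{split}
\end{equation}
Here $\ell_0$ collects the terms in which the derivative falls on $\rho_z(\psi)$. It is of class $C^{m-2,\alpha}$, and so is $\ell$, because $k\ge2$. By \eqref{dual}, a geodesic $\psi$ satisfies the last condition in \eqref{preferred} exactly when $\ell(\psi)=0$. In particular $\ell(\varphi)=0$. The mapping
\[
 \Theta(\psi)=\Big(\Pi G(\psi),\ \psi(1),\ \big(1+i\ell(\psi)\big)\psi'(1)\Big)\in\cN\times\CC^n\times\CC^n
\]
is of class $C^{m-k-1,\alpha-\eps}$ near $\varphi$ in $\cO$, where $m-k-1\ge1$. We shall show that it has a local inverse of the same class and that
\begin{equation}\label{formula}
 \Phi(p,v)=\Theta^{-1}\big(0,\ p,\ \langle v,\nu_p\rangle v\big)
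\end{equation}
for $(p,v)$ near $(p_0,v_0)$. Since $\nu$ is of class $C^{m-1,\alpha}$, this proves the theorem.

\medskip
\noindent\textbf{Step 1:} \emph{$\Theta$ is locally invertible.}
Its derivative at $\varphi$ is
\[
 u\mapsto\big(\Pi Du,\ u(1),\ u'(1)+i\,d\ell_\varphi(u)\,\varphi'(1)\big).
\]
This operator has index zero, by \eqref{ind}, since $4n$ real components have been added to $\Pi D$. An element $u$ of its kernel is a Jacobi field with $u(1)=0$. In the notation of Lemma \ref{jacobi},
\[
 2b=a'(1)=\varphi^*(1)\cdot u'(1)=-i\,d\ell_\varphi(u).
\]
Both $b$ and $d\ell_\varphi(u)$ are real, so both vanish, and hence $u'(1)=0$. Now \eqref{ell} and \eqref{dual} give
\[
 0=d\ell_\varphi(u)=\im\big(\varphi^*(1)\cdot u''(1)\big)=\im a''(1)=2c.
\]
Thus $a=0$, and $u=0$ by Lemma \ref{jacobi}(ii). The derivative is therefore an isomorphism, and the inverse function theorem applies. The identity $d(\Theta^{-1})=(d\Theta\circ\Theta^{-1})^{-1}$ shows as usual that $\Theta^{-1}$ is locally of class $C^{m-k-1,\alpha-\eps}$.

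\medskip
\noindent\textbf{Step 2:} \emph{proof of \eqref{formula}.}
Let $\psi$ be the right-hand side of \eqref{formula}. It is as close to $\varphi$ as we wish when $(p,v)$ is close to $(p_0,v_0)$. Since $G(\psi)\in\cO$, the real function $e^{K\rho(\psi)}=G(\psi)\cdot\varphi'$ on $\bD$ extends holomorphically, so it is constant. As $\psi(1)=p$, we obtain $\rho(\psi)=0$ on $\bD$.

The radial derivative of $\rho(\varphi)$ on $\bD$ is $2/\mu>0$. Hence $\rho(\psi)$ strictly increases along radii in a fixed annulus $r_0\le|\zeta|\le1$. On $|\zeta|\le r_0$ it is negative, being close to $\rho(\varphi)$. Thus $\psi(\Delta)\subset\Omega$.

The holomorphic function $G(\psi)\cdot\psi'$ is close to $1$ on $\cD$. So $\psi^*:=G(\psi)/(G(\psi)\cdot\psi')$ is holomorphic, belongs to $C^1(\cD)$ and satisfies $\psi^*\cdot\psi'=1$. On $\bD$ it equals $\zeta\rho_z(\psi)$ divided by the function $\zeta\rho_z(\psi)\cdot\psi'$. This function is real because $\rho(\psi)$ is constant on $\bD$, and positive because it is close to $1/\mu$. We have verified conditions (i) and (ii) of Theorem \ref{Lempert}, and (iii) persists under small perturbations. Hence $\psi$ is a complex geodesic.

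Finally, pairing the last component of $\Theta(\psi)$ with $\nu_p$ gives
\[
 \big(1+i\ell(\psi)\big)\langle\psi'(1),\nu_p\rangle=\langle v,\nu_p\rangle^2\in\mathbb R.
\]
We have just seen that $\langle\psi'(1),\nu_p\rangle>0$. So $\ell(\psi)=0$ and $\psi'(1)=\langle v,\nu_p\rangle v$. Thus $\psi$ satisfies \eqref{preferred}, that is, $\psi=\varphi_{p,v}$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Let $t$ denote local coordinates on $S_{\bO}$. Since $\widetilde\Phi$ is holomorphic in $\zeta$, it suffices to consider the derivatives $\partial_t^\beta\partial_\zeta^j\widetilde\Phi$ with $|\beta|+j\le m-3$. Take $k=\max\{2,j+1\}$, so that
\[
 2\le k\le m-2\qquad\text{and}\qquad|\beta|\le m-k-1.
\]
The operator $\partial_\zeta^j\colon C^{k,\eps}(\cD)\to C^1(\cD)$ is bounded and linear, so it commutes with differentiation in $t$. By Theorem \ref{A}, the mapping $t\mapsto\partial_t^\beta\partial_\zeta^j\Phi(t)$ exists and is locally of class $C^{0,\alpha-\eps}$ with values in $C^1(\cD)$. Hence $\partial_t^\beta\partial_\zeta^j\widetilde\Phi$ is $(\alpha-\eps)$-H\"older in $t$ and Lipschitz in $\zeta$, with locally uniform constants. \qed

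\section{Proof of Theorem \ref{C}}\label{sec:C}

Consider the bijection
\[
 E\colon S_{\bO}\times(\cD\setminus\{1\})\to\{(z,p)\in\overline\Omega\times\bO:z\ne p\},\qquad
 E(p,v,\zeta)=(\varphi_{p,v}(\zeta),p).
\]
Both sides are manifolds with boundary of dimension $4n-1$, and $E$ sends interior to interior and boundary to boundary. By Theorem \ref{B}, it is locally of class $C^{m-3,\alpha-\eps}$, where $m-3\ge1$. We claim that $dE$ is injective at every point $(p_0,v_0,\xi)$.

We use the notation of Section \ref{sec:A} with $k=2$. A vector in the kernel of $dE$ has the form $(0,\dot v,\lambda)$, with $\dot v\in T_{v_0}L_{p_0}$ and $\lambda\in\CC$, and it satisfies
\begin{equation}\label{kernel}
 u(\xi)+\lambda\varphi'(\xi)=0,\qquad\text{where }\ u=d\Phi_{(p_0,v_0)}(0,\dot v).
\end{equation}
By \eqref{formula}, $u$ is a Jacobi field with $u(1)=0$. Let $a$ and $b$ be as in Lemma \ref{jacobi}. Since $\re(\bar\zeta a)=0$, the mappings $\sigma_t(\zeta)=\zeta\exp(t\bar\zeta a(\zeta))$, $t\in\mathbb R$, send $\bD$ into itself. For small $t$, \eqref{dual} gives
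\[
 G(\varphi\circ\sigma_t)=\frac{\varphi^*\circ\sigma_t}{(\varphi^*\circ\sigma_t)\cdot\varphi'}\qquad\text{on }\bD.
\]
Differentiating pointwise at $t=0$, we find
\[
 D(a\varphi')=a\Big((\varphi^*)'-\big((\varphi^*)'\cdot\varphi'\big)\varphi^*\Big)\in\cO.
\]
So $a\varphi'\in\cO$ is a Jacobi field, and therefore so is $u^\perp=u-a\varphi'$. We have $\varphi^*\cdot u^\perp=0$ and $u^\perp(1)=0$, while \eqref{kernel} gives $a(\xi)=-\lambda$ and $u^\perp(\xi)=0$. By Lemma \ref{jacobi}(ii), $u^\perp=0$. In particular, $u'(1)=2b\,\varphi'(1)$ is a real multiple of $\varphi'(1)$. Differentiating the identity $v=\varphi_{p_0,v}'(1)/|\varphi_{p_0,v}'(1)|$ in the direction $\dot v$ now yields $\dot v=0$. Then $u=0$ and $\lambda=-a(\xi)=0$, which proves the claim.

By the inverse function theorem for manifolds with boundary, $E^{-1}$ is locally of class $C^{m-3,\alpha-\eps}$. By \eqref{BSR} the same holds for $\Psi$, and since $X_\delta$ is compact, the second assertion of the theorem follows.

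Fixing $p$, we also see that $(v,\zeta)\mapsto\varphi_{p,v}(\zeta)$ is a diffeomorphism of $L_p\times(\cD\setminus\{1\})$ onto $\overline\Omega\setminus\{p\}$, locally of class $C^{m-3,\alpha-\eps}$ together with its inverse. This applies equally to $\mathbb B^n$ and its boundary point $\nu_p$. By \eqref{BSR}, $\Psi_p$ is the inverse of the diffeomorphism for $\Omega$ followed by the one for $\mathbb B^n$. This proves the first assertion. \qed

\end{document}
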